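\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{\bf P}^{#1}}
\newcommand{\F}{{\bf F}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Which finite groups come from skew lines?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite set of skew lines in $\pr3$ determines a subgroup of $\PGL_2$,
generated by projecting the lines onto one another. It has been asked for which
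prime powers $q$ the groups $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$ arise in this
way, and whether there is a uniform construction. We show that both arise
exactly when $q\geq3$, from a single two-parameter family of five lines. We
also classify the other finite groups which arise in positive characteristic.
For groups with a fixed point the answer involves one numerical invariant, which
we bound in general and compute in several cases.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of points in $\pr3$ is called geproci if its general projection to
a plane is a complete intersection. Many such sets lie on unions of skew lines,
and to study them Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg
and Szpond \cite{refC} attached a group to the lines. Throughout, $K$ is an
algebraically closed field of characteristic $p>0$, $q$ is a power of $p$, and
$[M]$ is the class in $\PGL_2(K)$ of an invertible matrix $M$. We regard
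$\PSL_2(\F_q)$ as the group of classes of invertible matrices over $\F_q$ whose
determinant is a square in $\F_q$.

Let $\cL=\{L_1,\ldots,L_r\}$ be a set of $r\geq3$ pairwise skew lines in
$\pr3_K$. For distinct $i,j,k$, let $f_{ijk}\colon L_i\to L_j$ be projection
from $L_k$. Thus $f_{ijk}(x)$ is the point where $L_j$ meets the plane spanned
by $x$ and $L_k$. The compositions of these maps which begin and end on $L_1$
form a group $G_\cL\subseteq\PGL_2(K)$, whose conjugacy class depends only on
$\cL$. We say that a subgroup of $\PGL_2(K)$ is {\it realized\/} by $\cL$ if it
is conjugate to $G_\cL$.

Which finite groups are realized? Favacchio \cite{refFa} studied this by means
of matrices. He realized cyclic groups, elementary abelian $p$-groups and the
groups $A_4$, $S_4$ and $A_5$, and he excluded nonabelian dihedral groups whose
order is prime to the characteristic. The two large families peculiar to
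characteristic $p$ have remained open. According to the survey \cite{refS},
reduction modulo $p$ gives examples for certain primes $q$, and the positive
characteristic part of \cite[Problem 8.5]{refS} is the following.

\begin{ques}\label{mainques}
For which $q$ are $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$ realized by skew lines?
Is there a uniform construction?
\end{ques}

We answer both parts.

\begin{thm}\label{thmA}
If $q\geq3$, then each of $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$ is realized by five
lines defined over $\F_q$, taken from the family in Example \ref{family}, and
neither is realized by fewer. The group $\PGL_2(\F_2)=\PSL_2(\F_2)$ is not
realized.
\end{thm}

The main point is that one can prescribe generators of the group. If $g$ has
order at least three and $s$ is an involution which does not preserve the fixed
set of $g$, then $\langle g,s\rangle$ is realized by five lines, the fifth being
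a reflection of the fourth.

To deal with the remaining finite groups we need some notation. For $n$ prime
to $p$, let $\mu_n\subset K$ be the group of $n$th roots of unity and let
$F_n=\F_p(\mu_n)$. For a finite $F_n$-subspace $V\subset K$, put
$$G(V,n)=\{z\mapsto \zeta z+v:\ \zeta\in\mu_n,\ v\in V\}.$$
Every finite subgroup of $\PGL_2(K)$ with a fixed point on $\pr1$ is conjugate
to some $G(V,n)$.

\begin{defn}\label{admdef}
Let $n\geq3$ be prime to $p$. A finite set $X\subset K^2$ is
{\it $n$-admissible\/} if it contains $(0,0)$ and $(1,1)$, and the slopes
$(x-x')/(y-y')$ determined by distinct points $(x,y),(x',y')\in X$ are all
defined, lie in $\mu_n$ and generate $\mu_n$. Let $\nu(n)$ be the largest size
of an $n$-admissible set.
\end{defn}

\begin{thm}\label{thmB}
A nontrivial finite subgroup $G\subset\PGL_2(K)$ is realized by skew lines if
and only if one of the following holds:
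\begin{enumerate}
\item[(i)] $G$ has no orbit of size one or two on $\pr1$;
\item[(ii)] $G$ is conjugate to $G(V,1)$ with $|V|\geq3$;
\item[(iii)] $G$ is conjugate to $G(V,n)$ with $n\geq3$ and
$\dim_{F_n}V\leq\nu(n)-3$.
\end{enumerate}
In case {\rm (i)} five lines suffice.
\end{thm}

We show that $n\leq\nu(n)\leq(n-1)^2$, and we compute $\nu(n)$ when $n=q-1$ and
when $p$ is large compared with $n$. We do not have a formula valid for every
$n$ and $p$. Nor do we address the other part of \cite[Problem 8.5]{refS}, which
asks for all configurations with a given group.

In Section 2 we recall the matrix description of $G_\cL$, and give one
obstruction and one construction. Section 3 proves Theorem \ref{thmA} and finds
all possible numbers of lines for $\PGL_2(\F_q)$. Section 4 treats groups with a
fixed point and completes the proof of Theorem \ref{thmB}. The last section
raises two questions.

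\section{An obstruction and a construction}

Write $K^4=K^2\oplus K^2$. Let $L_\infty$ be the line given by $0\oplus K^2$,
and for a $2\times2$ matrix $M$ let $L_M$ be the line given by
$\{(v,Mv):v\in K^2\}$. The $L_M$ are exactly the lines skew to $L_\infty$, and
$L_M$ is skew to $L_N$ if and only if $M-N$ is invertible. Any three skew lines
can be moved to $L_\infty$, $L_0$ and $L_I$. So we may assume
$$\cL=\{L_\infty\}\cup\{L_M:M\in\cM\},$$
where $0,I\in\cM$ and differences of distinct members of $\cM$ are invertible.
The following description is known (see \cite{refFa}). We include its short
proof.

\begin{lem}\label{model}
The group $G_\cL$ is generated by the classes $[M-N]$, for distinct
$M,N\in\cM$.
\end{lem}

\begin{proof}
Identify $L_M$ and $L_\infty$ with $\pr1$ by $v\mapsto(v,Mv)$ and
$w\mapsto(0,w)$. Projection from $L_\infty$ is then the identity map
$L_M\to L_{M'}$. Since $(v,Mv)-(v,Nv)=(0,(M-N)v)$, projection from $L_N$ is
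$[M-N]$ as a map $L_M\to L_\infty$, and hence is $[M'-N]^{-1}[M-N]$ as a map
$L_M\to L_{M'}$. Thus every $f_{ijk}$ lies in the group generated by the
$[M-N]$. Conversely, projection from $L_0$ is the identity $L_I\to L_\infty$.
So any two of the lines are joined by a chain of identity maps, and every
$[M-N]$ lies in $G_\cL$.
\end{proof}

Conjugating all of $\cM$ by one matrix is a change of coordinates, and
conjugates $G_\cL$ accordingly.

For a nonscalar matrix $M$, the algebra $K[M]=KI+KM$ is commutative of dimension
two. We call $K[M]^\times/K^\times$ a {\it one-parameter subgroup\/} of
$\PGL_2(K)$. Each $g\neq1$ lies in exactly one such subgroup, denoted $T(g)$.
It consists of the identity and the elements having the same fixed set
$\Fix(g)\subset\pr1$ as $g$. The set $\Fix(g)$ has one or two points. We also
use two elementary facts. An element which interchanges two points is an
involution, and for nonscalar invertible $M$, the class $[M]$ is an involution
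if and only if $\tr M=0$.

The next result extends Favacchio's exclusion of dihedral groups.

\begin{prop}\label{obstruction}
Let $G\subseteq\PGL_2(K)$. If $G\cap T$ has index two in $G$ for some
one-parameter subgroup $T$, then $G$ is not realized.
\end{prop}

\begin{proof}
Suppose $G=G_\cL$, and let $R$ be the two-dimensional algebra defining $T$.
A one-parameter subgroup $T'\neq T$ meets $T$ trivially, so $|G\cap T'|\leq2$.
If $M\in\cM$ is not scalar, then $1$, $[M]$ and $[M-I]$ are three distinct
elements of $G\cap T([M])$. Hence $T([M])=T$, so $M\in R$. Thus
$\cM\subset R$, and Lemma \ref{model} gives $G\subseteq T$, a contradiction.
\end{proof}

For completeness we record the abelian examples; compare \cite{refC, refFa}.

\begin{lem}\label{abelian}
If $C$ is a finite subgroup of a one-parameter subgroup $T$ and $|C|\geq3$, then
$C$ is realized.
\end{lem}

\begin{proof}
Let $R$ be the algebra defining $T$, and let $P,Q\in R$ represent distinct
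nontrivial elements of $C$. They form a basis of $R$, so $I=\alpha P-\beta Q$,
and $\alpha\beta\neq0$ since neither is scalar. For $M=\alpha P$ we have
$[M],[M-I]\in C$. Every nontrivial element of $T$ is $[M-\lambda I]$ for a
unique $\lambda\in K$. Let $\cM$ consist of $M$ and those $\lambda I$ for which
$[M-\lambda I]\in C$, and apply Lemma \ref{model}.
\end{proof}

We now give the main construction. It uses the classical formula for a
reflection with respect to the quadratic form $\det$.

\begin{prop}\label{reflection}
Let $g,s\in\PGL_2(K)$, where $g$ has order at least three and $s$ is an
involution with $s(\Fix(g))\neq\Fix(g)$. Then $\langle g,s\rangle$ is realized
by five lines.
\end{prop}

\begin{proof}
Write $\overline X=(\tr X)I-X$, so that $X\overline X=(\det X)I$. Polarizing
this identity gives
$$X\overline Y+Y\overline X=\tr(X\overline Y)I.$$
Since $g$ has order at least three, it has a representative $M$ with $\tr M=1$.
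Let $S$ represent $s$, so $\overline S=-S$, and put $N=S\overline MS^{-1}$.
Then $\tr N=1$ and $[N]=sg^{-1}s$. The displayed identity gives
$S\overline M=MS-\tr(MS)I$, and therefore
$$M-N=\tr(MS)\,S^{-1}.$$
If $\tr(MS)=0$, then $g=sg^{-1}s$, so $s$ preserves $\Fix(g)$, contrary to
hypothesis. Thus $M-N$ is invertible and $[M-N]=s$. Finally,
$M-I=-\overline M$ and $N-I=-\overline N$ are invertible, with classes
$[M]^{-1}$ and $[N]^{-1}$. So $\cM=\{0,I,M,N\}$ gives five skew lines, and
their group is $\langle g,s\rangle$ by Lemma \ref{model}.
\end{proof}

\begin{example}\label{family}
For $d\neq0$ and $c\neq0,1$, let
$$A=\begin{pmatrix}1&-d\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&-d/c\\c&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&d/c\\1&0\end{pmatrix}.$$
Then $A$ and $B$ have trace $1$ and determinant $d$. Moreover
$B=S\overline AS^{-1}$ and $A-B=(1-c)S$. Thus
$$\cL(c,d)=\{L_\infty,L_0,L_I,L_A,L_B\}$$
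is a set of five skew lines whose group is generated by $g=[A]$ and $s=[S]$.
Comparing entries shows that $B\notin K[A]$, so $s$ does not preserve
$\Fix(g)$. Also $\det S=-d/c$, and $gs$ is the map $z\mapsto1-cz$.
\end{example}

\section{Linear groups over finite fields}

We need the following part of Dickson's classification \cite{refD}. See
\cite{refFb} for a modern account.

\begin{fact}[Dickson]\label{dickson}
A finite subgroup of $\PGL_2(K)$ with no orbit of size one or two on $\pr1$ is
isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(\F_{q_0})$ or
$\PGL_2(\F_{q_0})$ for some power $q_0\geq3$ of $p$.
\end{fact}

Recall that an element of $\PGL_2(\F_q)$ has order dividing $p$, $q-1$ or $q+1$,
according as it fixes one, at least two or no points of $\pr1(\F_q)$. The order
$q+1$ occurs. For odd $q$ it does not occur in $\PSL_2(\F_q)$.

\begin{lem}\label{overgroups}
Let $H\subseteq\PGL_2(\F_q)$ be a subgroup and let $g\in H$. Suppose that $H$
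does not preserve $\Fix(g)$.
\begin{enumerate}
\item[(i)] If $q\geq3$ and $g$ has order $q+1$, then $H=\PGL_2(\F_q)$.
\item[(ii)] If $q\geq5$ is odd, $H\subseteq\PSL_2(\F_q)$ and $g$ has order
$(q+1)/2$, then either $H=\PSL_2(\F_q)$, or $q\in\{5,7,9\}$ and $H$ is
isomorphic to $A_4$, $S_4$ or $A_5$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the order $m$ of $g$ is at least three and divides $q+1$. So it
divides neither $p$ nor $q-1$, and $\Fix(g)$ consists of two points
interchanged by the $q$th power Frobenius map $\phi$. Suppose $H$ has an orbit
$O$ of size at most two. Since $g$ is not an involution, $O\subseteq\Fix(g)$.
As $H$ commutes with $\phi$, it preserves $O\cup\phi(O)=\Fix(g)$, a
contradiction. Thus Fact \ref{dickson} applies.

Suppose $H$ is conjugate to $\PSL_2(\F_{q_0})$ or $\PGL_2(\F_{q_0})$. Comparing
Sylow $p$-subgroups gives $q_0\leq q$. If $q_0<q$, then $m\leq q_0+1\leq q/p+1$.
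This is false in case (i), and in case (ii) it forces $q\leq3$. Hence $q_0=q$.
In case (i) the element $g$ shows that $H$ has the order of $\PGL_2(\F_q)$, and
in case (ii) comparing orders gives $H=\PSL_2(\F_q)$.

Suppose instead that $H$ is isomorphic to $A_4$, $S_4$ or $A_5$. Then $m\leq5$,
which proves (ii). In case (i), either $q=3$ and $H\cong S_4$, or $q=4$ and
$H\cong A_5$. These groups have the same orders as $\PGL_2(\F_3)$ and
$\PGL_2(\F_4)$, respectively.
\end{proof}

We now prove Theorem \ref{thmA}.

\begin{proof}
An element of $\PGL_2(\F_q)$ of order $m\geq3$ has a representative over $\F_q$
of trace $1$. If $d$ is its determinant, this representative is similar to the
matrix $A$ of Example \ref{family}. So we may choose $d\in\F_q^\times$ such
that $g=[A]$ is conjugate to any given element of order at least three.

Let $q\geq3$. Choose $d$ such that $g$ has order $q+1$, and take any
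$c\in\F_q\setminus\{0,1\}$. By Lemma \ref{overgroups}(i), $\cL(c,d)$ realizes
$\PGL_2(\F_q)$. For even $q$ this group is also $\PSL_2(\F_q)$.

Now let $q\geq5$ be odd. Choose $d$ such that $g$ is conjugate to the square of
an element of order $q+1$. Then $g$ has order $(q+1)/2$ and $d$ is a square.
Take $c=-1$ if $q\neq9$, and take $c$ with $c^2=-1$ if $q=9$. In either case
$-c$ is a square in $\F_q$, hence so is $\det S=-d/c$. Thus the group $H$ of
$\cL(c,d)$ lies in $\PSL_2(\F_q)$, and by Lemma \ref{overgroups}(ii) it equals
$\PSL_2(\F_q)$ if $q\geq11$. For the three remaining values we use the element
$gs\colon z\mapsto1-cz$ to deal with the exceptional groups in that lemma.
\begin{itemize}
\item If $q=5$, then $gs$ has order $5$. This leaves only $A_5$, which has the
same order as $\PSL_2(\F_5)$.
\item If $q=7$, then $gs$ has order $7$, which excludes all three groups.
\item If $q=9$, then $g$ has order $5$ and $gs$ has order $4$, and none of the
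three groups has elements of both orders.
\end{itemize}

For $q=3$ take $d=1$ and $c=-1$. Then $A$ has characteristic polynomial
$(X+1)^2$, so $g$ has order three. Both $g$ and $s$ lie in
$\PSL_2(\F_3)\cong A_4$, and they generate it, since $A_4$ has no subgroup of
order six.

If $|\cL|\leq4$, then $\cM\subseteq\{0,I,M\}$ for some $M$, and $G_\cL$ is
abelian. So five lines are needed. Finally, $\PGL_2(\F_2)$ is nonabelian of
order six. It meets the one-parameter subgroup containing its elements of order
three in a subgroup of index two, so Proposition \ref{obstruction} excludes it.
\end{proof}

We can say exactly how many lines a realization of $\PGL_2(\F_q)$ may have. We
first show that the group controls the field of definition of the lines.

\begin{lem}\label{rational}
If $1\neq G_\cL\subseteq\PGL_2(\F_q)$, then every matrix in $\cM$ has entries in
$\F_q$.
\end{lem}

\begin{proof}
Since $G_\cL\neq1$, the set $\cM$ has nonscalar members. Let $M$ be any one of
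them. Then $M=\alpha P$ and $M-I=\beta Q$, where $P$ and $Q$ are linearly
independent matrices over $\F_q$. The linear system $I=\alpha P-\beta Q$ has
coefficients in $\F_q$ and a unique solution, so $\alpha\in\F_q$. Thus $M$ is
defined over $\F_q$. If $\lambda I\in\cM$, then $M=\lambda I+\gamma Q'$ for a
nonscalar matrix $Q'$ over $\F_q$, and in the same way $\lambda\in\F_q$.
\end{proof}

\begin{cor}\label{numberoflines}
For $q\geq3$, the group $\PGL_2(\F_q)$ is realized by $r$ lines if and only if
$5\leq r\leq q^2+1$.
\end{cor}

\begin{proof}
There are at most $q^2+1$ disjoint lines in $\pr3(\F_q)$, so necessity follows
from Theorem \ref{thmA} and Lemma \ref{rational}.

For the converse we use a Hall spread; see \cite[Chapter 17]{refH}. Let $A$ be
a matrix over $\F_q$ such that $g=[A]$ has order $q+1$. The line $L_\infty$ and
the lines $L_X$, for $X\in\F_q[A]\cong\F_{q^2}$, form a regular spread. This
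spread contains $q(q^2+1)$ reguli. The numbers containing one, two and three
given lines of the spread are $q(q+1)$, $q+1$ and $1$. So the number containing
none of $L_\infty,L_0,L_I,L_A$ is at least
$$q(q^2+1)-4q(q+1)+6(q+1)-4=(q-2)(q^2-2q-1)>0.$$
Replacing one such regulus by its opposite gives a new set of $q^2+1$ skew
lines. Let $\cL$ consist of $r$ of them, including $L_\infty,L_0,L_I,L_A$ and
one new line $L_N$. Then $g\in G_\cL\subseteq\PGL_2(\F_q)$, and
$[N]\notin T(g)$ because $N\notin\F_q[A]$. If $G_\cL$ preserved the two-point
set $\Fix(g)$, then $G_\cL\cap T(g)$ would have index two in $G_\cL$,
contradicting Proposition \ref{obstruction}. Now apply Lemma
\ref{overgroups}(i).
\end{proof}

\section{Groups with a fixed point}

In this section $n\geq3$ is prime to $p$, unless stated otherwise. An
$n$-admissible set is not collinear, since otherwise all its slopes would
be $1$.

\begin{lem}\label{admrational}
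Every $n$-admissible set $X$ is contained in $F_n^2$.
\end{lem}

\begin{proof}
A point $P\in X$ off the diagonal is the intersection of two distinct lines with
slopes in $\mu_n$, one through $(0,0)$ and one through $(1,1)$. So $P\in F_n^2$.
There is at least one such $P$. A point of $X$ on the diagonal is the
intersection of the diagonal with a line through $P$ with slope in $\mu_n$, so
it too lies in $F_n^2$.
\end{proof}

\begin{prop}\label{borel}
The group $G(V,n)$ is realized if and only if $\dim_{F_n}V\leq\nu(n)-3$.
\end{prop}

\begin{proof}
Let $X$ be $n$-admissible, and fix $P\in X$ off the diagonal. Let
$b\colon X\to K$ be any function vanishing at $(0,0)$, $(1,1)$ and $P$, and put
$$\cM=\left\{\begin{pmatrix}x&b(x,y)\\0&y\end{pmatrix}:\ (x,y)\in X\right\}.
\eqno{({}^*)}$$
This set contains $0$ and $I$ and has invertible differences. Let $W$ be the
$F_n$-span of the values of $b$. We claim that $G_\cL=G(W,n)$.

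By Lemma \ref{model}, $G_\cL$ is generated by the maps
$$z\mapsto\frac{x-x'}{y-y'}\,z+\frac{b(x,y)-b(x',y')}{y-y'}.$$
So $G_\cL\subseteq G(W,n)$ by Lemma \ref{admrational}, and every element of
$\mu_n$ is the linear part of an element of $G_\cL$. Let $U\subseteq W$ be the
group of translations in $G_\cL$. By conjugation it is stable under
multiplication by $\mu_n$, so it is an $F_n$-subspace. The points $P$ and
$(0,0)$ give an element $h\colon z\mapsto\eta z$ of $G_\cL$ with
$1\neq\eta\in\mu_n$. For any $f\colon z\mapsto\zeta z+\beta$ in $G_\cL$, the
commutator $hfh^{-1}f^{-1}$ is translation by $(\eta-1)\beta$. Hence
$\beta\in U$. In particular $b(x,y)/y\in U$ for each $(x,y)\neq(0,0)$ in $X$.
Since $y\in F_n$, it follows that $U=W$, proving the claim.

The function $b$ has $|X|-3$ freely chosen values. Taking $|X|=\nu(n)$, we
therefore realize $G(V,n)$ whenever $\dim_{F_n}V\leq\nu(n)-3$.

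Conversely, suppose $G_\cL=G(V,n)$. By Lemma \ref{model} all matrices in $\cM$
are upper triangular. Their pairs of diagonal entries are distinct and form an
$n$-admissible set $X$. So $\cM$ has the form $({}^*)$ for a function $b$
vanishing at $(0,0)$ and $(1,1)$. Conjugating by the translation $z\mapsto z+t$
replaces $b(x,y)$ by $b(x,y)+t(y-x)$, and does not change the group $V$ of
translations. Thus we may assume that $b$ also vanishes at a point $P$ off the
diagonal. By the claim $V=W$, so $\dim_{F_n}V\leq|X|-3\leq\nu(n)-3$.
\end{proof}

We now prove Theorem \ref{thmB}.

\begin{proof}
Suppose $G$ has no orbit of size one or two. By Fact \ref{dickson} and Theorem
\ref{thmA} we may assume that $G$ is isomorphic to $A_4$, $S_4$ or $A_5$. Each
of these is generated by an element $g$ of order three and an involution $s$.
If $s$ preserved $\Fix(g)$, then so would $G$, giving an orbit of size at most
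two. So $G$ is realized by five lines, by Proposition \ref{reflection}.

Suppose $G$ has an orbit of size two but no fixed point. The elements of
$\PGL_2(K)$ fixing both points of that orbit form a one-parameter subgroup $T$,
and $G\cap T$ has index two in $G$. So $G$ is not realized, by Proposition
\ref{obstruction}.

Finally suppose $G$ has a fixed point. We may assume $G=G(V,n)$, with
$n\geq1$. If $n\geq3$, apply Proposition \ref{borel}. If $n=2$, apply
Proposition \ref{obstruction} with $T$ the group of all translations. If $n=1$
and $|V|\geq3$, apply Lemma \ref{abelian}. If $n=1$ and $|V|=2$, apply
Proposition \ref{obstruction} with any $T$ not containing $G$.
\end{proof}

It remains to estimate $\nu(n)$. We will use Ungar's theorem \cite{refU}, that
$N$ noncollinear points of the real plane determine at least
$2\lfloor N/2\rfloor$ directions.

\begin{prop}\label{nu}
The following hold.
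\begin{enumerate}
\item[(i)] We have $n\leq\nu(n)\leq\min\{|F_n|,(n-1)^2\}$. If $n$ is even or
$p=2$, then $\nu(n)\geq n+1$.
\item[(ii)] If $q\geq4$, then $\nu(q-1)=q$.
\item[(iii)] If $q=q_0^e$ with $e\geq2$, then $\nu\big((q-1)/(q_0-1)\big)=q$.
\item[(iv)] For fixed $n$ and all sufficiently large $p$, we have
$\nu(n)=2\lfloor n/2\rfloor+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Consider the $n$ points $(\zeta,\zeta^{-1})$, for $\zeta\in\mu_n$. The slope
determined by $\zeta\neq\zeta'$ is $-\zeta\zeta'$. These slopes lie in the coset
$-\mu_n$, and their ratios generate $\mu_n$ since $n\geq3$. If $-1\in\mu_n$,
that is, if $n$ is even or $p=2$, we may add the origin, which contributes the
slopes $\zeta^2$. Choose a map $(x,y)\mapsto(\alpha x+\alpha',\beta y+\beta')$
sending two of the points to $(0,0)$ and $(1,1)$. It multiplies all slopes by
one constant, so the image is $n$-admissible. This gives the lower bounds.

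Now let $X$ be $n$-admissible. Its points have distinct second coordinates, so
$|X|\leq|F_n|$ by Lemma \ref{admrational}. Let $\ell$ be a line through two
points of $X$. A point of $X$ off $\ell$ is joined to the points of $X\cap\ell$
by lines with distinct slopes, all different from that of $\ell$. So
$|X\cap\ell|\leq n-1$. As $X$ is covered by $n$ lines through $(0,0)$, we get
$|X|\leq1+n(n-2)=(n-1)^2$.

(ii) Here $F_n=\F_q$, and either $n=q-1$ is even or $p=2$. Apply (i).

(iii) Let $n=(q-1)/(q_0-1)$. The slopes of $\{(y^{q_0},y):y\in\F_q\}$ are the
elements $u^{q_0-1}$ with $u\in\F_q^\times$, and these are exactly the elements
of $\mu_n$. So $q\leq\nu(n)\leq|F_n|\leq q$.

(iv) The lower bound is in (i). For the upper bound, let
$N=2\lfloor n/2\rfloor+2$. Consider the assertion that there are $N$
noncollinear points, including $(0,0)$ and $(1,1)$, all of whose slopes are
$n$th roots of unity. This is a first-order sentence in the language of fields.
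By the Lefschetz principle, if it fails over ${\bf C}$ then it fails in all
algebraically closed fields of large enough characteristic.

So suppose $X\subset{\bf C}^2$ is such a set. The involution
$\sigma(x,y)=(\bar y,\bar x)$ fixes $(0,0)$ and $(1,1)$. It preserves every
line which passes through a fixed point of $\sigma$ and has slope of absolute
value one. As in the proof of Lemma \ref{admrational}, it follows that $\sigma$
fixes every point of $X$. Thus $X$ lies in the real plane $\{(z,\bar z)\}$,
where it is not collinear and determines at most $n$ directions. Since $N$ is
even and $N>n$, this contradicts Ungar's theorem.
\end{proof}

\begin{cor}
Let $q\geq4$ and let $V\subset K$ be an $\F_q$-subspace of finite dimension $m$.
Then $G(V,q-1)\cong\F_q^{\,m}\rtimes\F_q^\times$ is realized if and only if
$m\leq q-3$.
\end{cor}

\begin{proof}
Combine Propositions \ref{borel} and \ref{nu}(ii).
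\end{proof}

\begin{example}
Let $n=3$, so $p\neq3$ and $3\leq\nu(3)\leq4$. In a $3$-admissible set of four
points no three are collinear, and each of the three slopes occurs twice. The
points then form a parallelogram with parallel diagonals, which forces $p=2$.
Thus for $p\geq5$ no group $G(V,3)$ with $V\neq0$ is realized. For $p=2$ we have
$\nu(3)=4$, and the realized groups with $V\neq0$ are those with $|V|=4$, which
are isomorphic to $A_4$.
\end{example}

\section{Additional questions}

Corollary \ref{numberoflines} has no counterpart yet for $\PSL_2(\F_q)$ with $q$
odd. By Lemmas \ref{model} and \ref{rational}, a realization of this group comes
from a set of matrices over $\F_q$ in which the difference of any two distinct
members has nonzero square determinant.

\begin{ques}
For odd $q$, what is the largest number of skew lines which realize
$\PSL_2(\F_q)$?
\end{ques}

Both bounds $n\leq\nu(n)\leq(n-1)^2$ are attained: the first for odd $n$ and
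large $p$, and the second for $n=q_0+1$, by Proposition \ref{nu}(iii) with
$e=2$. The examples in Proposition \ref{nu}(iii) depend on the presence of a
proper subfield of $F_n$. This suggests asking:

\begin{ques}
If $n\geq3$ divides $p-1$, so that $F_n=\F_p$, is $\nu(n)\leq n+1$?
\end{ques}

\end{document}
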